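# The contact set of a Cheeger set: optimal bounds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Cheeger set of an arbitrary bounded open set in $\mathbb R^d$ touches the boundary in a set of positive $\mathcal H^{d-2}$-measure, with a scale-invariant lower bound. A one-sided modulus of regularity $\omega$ improves the gauge to $r^{d-2}\omega(r)$. These gauges are optimal in every dimension. We also characterize, up to diffeomorphism, the compact subsets of the sphere that occur as contact sets of $C^{1,\alpha}$ domains. This proves a conjecture of Caroccia and Ciani.

## 1. Introduction

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be nonempty, bounded and open. Its Cheeger constant is
$$h=h(\Omega)=\min\{P(G)/|G| : G\subset\Omega,\ |G|>0\},$$
and a minimizer $E$ is a *Cheeger set*. We write $\overline E$ and $\partial E$ for the supports of $1_E\,dx$ and $D1_E$. The *contact set* is
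$$\Gamma=\partial E\cap\partial\Omega .$$
Our $\partial E$ lies in the topological boundary of every representative of $E$, so the lower bounds below hold for every representative. Unless stated otherwise, $c,C>0$ depend only on $d$.

### Previous results

Caroccia and Ciani [CC] proved the following.

* If $\partial\Omega\in C^{1,\alpha}$ with $0<\alpha\le1$, then $\mathcal H^{d-2+\alpha}(\Gamma)>0$. If $\Omega$ is convex, then $\mathcal H^{d-1}(\Gamma)>0$.
* If $\partial\Omega\in C^1$, then $\mathcal H^{d-2}(\Gamma)=\infty$.
* In general $\Gamma$ has at least two points. This is their only bound for Lipschitz domains.
* For $d=2$ the exponent $\alpha$ is optimal, and for each $k\ge6$ there is a Lipschitz domain with exactly $k$ contact points.

They conjectured that the exponent $d-2+\alpha$ is optimal in all dimensions. They also asked whether six is a threshold in the plane.

For convex bodies, Ftouhi [F] later obtained quantitative bounds, for example $\mathcal H^1(\Gamma)\ge |E|P(\Omega)/(2|\Omega|)$ in the plane. To my knowledge, the results of [CC] have remained the best available for general nonconvex domains.

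### New results

**Theorem A (no regularity).** *For every bounded open $\Omega$ and every Cheeger set $E$,*
$$\mathcal H^{d-2}(\Gamma)\ge c\,hP(E),\qquad \mathcal H^{d-2}\big(\Gamma\cap B_{C/h}(x)\big)\ge c\,h^{2-d}\quad\text{for all }x\in\overline E .$$
*If $d=2$, then $\Gamma$ has at least six points.*

Six is optimal by the example in [CC].

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We say that $\Omega$ satisfies the *exterior $\omega$-condition* if there is $r_0>0$ such that each $x\in\partial\Omega$ admits a unit vector $\nu$ with
$$\nu\cdot(y-x)\le |y-x|\,\omega(|y-x|)\qquad\text{for all }y\in\Omega\cap B_{r_0}(x).\tag{1.1}$$
This allows outward corners and cusps. A $C^{1,\alpha}$ domain satisfies it with $\omega(r)=Lr^\alpha$ for some $L>0$. A $C^1$ domain satisfies it with some modulus. Let $\mathcal H^\phi$ be the Hausdorff measure with gauge $\phi$.

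**Theorem B (one-sided regularity).** *Under the exterior $\omega$-condition, every Cheeger set satisfies*
$$\mathcal H^\phi(\Gamma)\ge c\,hP(E),\qquad \phi(r)=r^{d-2}\big(\omega(r)+hr\big).$$

For $\omega(r)=Lr^\alpha$ this gives
$$\mathcal H^{d-2+\alpha}(\Gamma)\ge \frac{c\,hP(E)}L\quad(0<\alpha<1),\qquad \mathcal H^{d-1}(\Gamma)\ge\frac{c\,hP(E)}{L+h}\quad(\alpha=1).$$
Since $\phi(r)=o(r^{d-2})$, the contact set of a $C^1$ domain is not even $\sigma$-finite for $\mathcal H^{d-2}$. No novelty is claimed for convex domains.

**Theorem C (characterization).** *Let $0<\alpha<1$ and let $K\subset\mathbb S^{d-1}$ be compact. The following are equivalent.*

1. *$\mathcal H^{d-2+\alpha}(K)>0$.*
2. *There are a bounded $C^{1,\alpha}$ domain $\Omega$, a Cheeger set $E$ of $\Omega$, and a $C^{1,\alpha}$ diffeomorphism $\mathbb S^{d-1}\to\partial\Omega$ that maps $K$ onto $\Gamma$.*

*In (2), $\Omega$ can be chosen arbitrarily $C^{1,\alpha}$-close to the unit ball and with a unique Cheeger set.*

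Taking $0<\mathcal H^{d-2+\alpha}(K)<\infty$ proves the conjecture of [CC]. More generally, the possible values of $\dim_{\mathcal H}\Gamma$ for $C^{1,\alpha}$ domains are exactly $[d-2+\alpha,\,d-1]$.

**Theorem D (all gauges are optimal).** *Let $d\ge2$.*

1. *There is a bounded Lipschitz domain with a unique Cheeger set whose contact set is a finite union of round $(d-2)$-spheres.*
2. *For every modulus $\omega\not\equiv0$ there is a bounded $C^{1,\omega}$ domain with a unique Cheeger set such that $0<\mathcal H^{r^{d-2}\omega(r)}(\Gamma)<\infty$.*

Dilations and disjoint unions of these examples show that the factor $hP(E)$ has the right order. The dimensional constants are not optimized.

### Methods and credit

The lower bounds use graphs of almost constant mean curvature over $\Omega$. The link between such graphs and the ratio $P(G)/|G|$ is classical; see Giusti [G]. Theorem A applies a divergence identity of Reilly type [R] to these graphs.

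Theorem B uses an infinitesimal Brunn–Minkowski inequality, of a kind known for $p$-Laplace eigenvalues [CCS]. Ftouhi [F] had the idea of estimating $\Gamma$ through parallel sets in the convex case.

Potentials of Frostman measures are the classical source of non-removable sets; see Carleson [Ca], and Pokrovskii [P] for removability for minimal graphs. The main additional difficulty in Theorems C and D is global minimality.

We use standard facts on sets of finite perimeter [AFP, Mag] and on elliptic equations [GT].

## 2. Preliminaries

Put $J(G)=P(G)-h|G|$, so that $J(E)=0$ and $hP(E)=h^2|E|$. The coarea formula gives
$$|Du|(\mathbb R^d)\ge h\int u\qquad\text{for }0\le u\in BV(\mathbb R^d)\text{ with }u=0\text{ a.e. outside }\Omega.\tag{2.1}$$

**Lemma 1.** *If $\varphi\ge0$ is Lipschitz near $\overline E$, then*
$$\int_{\partial^*E}\varphi\,d\mathcal H^{d-1}\le\int_E(h\varphi+|\nabla\varphi|).\tag{2.2}$$
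*For $x\in\overline E$ and $r\le1/h$ we have $P(E;B_r(x))\le Cr^{d-1}$ and $|E\cap B_r(x)|\ge cr^d$.*

*Proof.* Apply (2.1) to $(M-\varphi)1_E$ with $M$ large, and use $J(E)=0$. This gives (2.2). A cutoff function then gives the perimeter bound.

Let $m(r)=|E\cap B_r(x)|>0$. Letting $\varphi\to1_{B_r(x)}$ gives $P(E\cap B_r(x))\le hm+2m'$ for a.e. $r$. For $r\le1/h$ we have $hm\le|B_1|^{1/d}m^{1-1/d}$. The isoperimetric inequality therefore yields $2m'\ge(d-1)|B_1|^{1/d}m^{1-1/d}$. Now integrate. ∎

**Lemma 2.** *Let $Q\subset\Omega$ be compact and let $\delta>0$. There are $\varepsilon_k\downarrow0$ and smooth periodic functions $u_k:\mathbb R^d\to[0,3]$ such that $u_k\to1_E$ in $L^1(\Omega)$ and*
$$|\operatorname{div}z_k-h|\le3\delta\ \text{ on }Q,\qquad\text{where } z_k=-\frac{\nabla u_k}{\sqrt{\varepsilon_k^2+|\nabla u_k|^2}}.$$

*Proof.* Regard $\overline\Omega$ as a subset of a large flat torus $\mathbb T$, and put $\varepsilon_k=1/k$. Choose smooth $f_k:\mathbb T\to[0,1]$ with $f_k\to1_E$ in $L^1$. Choose smooth $V_k\ge0$ with $V_k=0$ on $Q$, $V_k=k$ outside $\Omega$, and $\int_\Omega V_k\to0$. We solve
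$$\operatorname{div}z_k+(V_k+\delta)u_k=h+\delta f_k\quad\text{on }\mathbb T.\tag{2.3}$$

*Existence.* Apply the maximum principle to (2.3) and to its directional derivatives. This gives
$$0\le u_k\le1+h/\delta,\qquad \delta\|\nabla u_k\|_\infty\le\|u_k\|_\infty\|\nabla V_k\|_\infty+\delta\|\nabla f_k\|_\infty .$$
The same bounds hold when the right side of (2.3) is multiplied by $\tau\in[0,1]$. For fixed $k$, the equation is thus uniformly elliptic along this family, and the De Giorgi and Schauder estimates apply. The linearization is invertible because $V_k+\delta>0$. The continuity method gives a smooth solution.

*Convergence.* By convexity, $u_k$ minimizes
$$I_k(u)=\int_{\mathbb T}\Big(\sqrt{\varepsilon_k^2+|\nabla u|^2}-hu+\tfrac12V_ku^2+\tfrac\delta2(u-f_k)^2\Big).$$
Comparison with mollifications of $1_E$ gives $\limsup I_k(u_k)\le J(E)=0$. Hence a subsequence converges in $L^1$ to a function $u\ge0$ that vanishes outside $\Omega$ and satisfies
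$$|Du|(\mathbb T)-h\int u+\tfrac\delta2\int(u-1_E)^2\le0 .$$
By (2.1), $u=1_E$.

*The bound $u_k\le3$.* For $s\ge2$ let $A_s=\{u_k>s\}$ and $m(s)=\int(u_k-s)^+$. Both $|A_2|$ and $m(2)$ tend to $0$ as $k\to\infty$. On $A_s$ we have $\operatorname{div}z_k\le h$. Testing with $(u_k-s)^+$ gives $\int_{A_s}|\nabla u_k|\le hm+\varepsilon_k|A_s|$. By Sobolev's inequality,
$$m\le C_{\mathbb T}|A_s|^{1/d}(hm+\varepsilon_k|A_s|).$$
For large $k$ this implies $m\le|A_s|^{1+1/d}=(-m')^{1+1/d}$. Thus $(m^{1/(d+1)})'\le-1/(d+1)$ while $m>0$, and so $m(3)=0$ for large $k$.

Finally, on $Q$ we have $\operatorname{div}z_k-h=\delta(f_k-u_k)$. ∎

## 3. Proof of Theorem A

For a symmetric matrix $A$, put $\lambda^-(A)=\max\{0,-\lambda_{\min}(A)\}$.

**Proposition 3.** *If $0\le\eta\in C^\infty(\mathbb R^d)$ vanishes near $\Gamma$, then*
$$\frac{h^2}d\int_E\eta\le\int_E\big(d\,\lambda^-(D^2\eta)+h|\nabla\eta|\big).\tag{3.1}$$

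*Proof.* The set $\overline E\setminus\partial E$ is open and is contained in $E$ up to a null set. Adding it to $\Omega$ changes neither $h$ nor the Cheeger sets. Keeping the original $\Gamma$, we may therefore assume $\overline E\setminus\Gamma\subset\Omega$. After multiplying $\eta$ by a cutoff equal to $1$ near $\overline E\cap\operatorname{spt}\eta$, we may also assume $\eta\in C_c^\infty(\Omega)$.

Apply Lemma 2 with $Q=\operatorname{spt}\eta$ and $\delta<1$, and drop the index $k$. Put
$$W=\sqrt{\varepsilon^2+|\nabla u|^2},\qquad H=\operatorname{div}z,\qquad Y=(z\cdot\nabla)z .$$
The matrix $Dz$ is the product of a positive definite matrix and a symmetric matrix. It therefore has real eigenvalues, and
$$\operatorname{div}(Hz-Y)=H^2-\operatorname{tr}\big((Dz)^2\big)\le\tfrac{d-1}dH^2 .$$
Multiply by $\eta u\ge0$ and integrate by parts:
$$-\int uHz\cdot\nabla\eta-\int\eta Hz\cdot\nabla u+\int uY\cdot\nabla\eta+\int\eta Y\cdot\nabla u\le\tfrac{d-1}d\int\eta uH^2.\tag{3.2}$$
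Put $T=h\int uz\cdot\nabla\eta$. We treat the four terms on the left in turn. The constants in $O(\cdot)$ depend only on $\eta,h,d$.

The first term is $-T+O(\delta)$.

Since $-z\cdot\nabla u\ge0$, the second term is at least
$$(h-3\delta)\int u\operatorname{div}(\eta z)=h^2\int u\eta+T+O(\delta).$$

For the third term, note that $(z\cdot\nabla u)z=\nabla u-\varepsilon^2W^{-2}\nabla u=\nabla u+O(\varepsilon)$. Hence
$$\begin{aligned}\int uY\cdot\nabla\eta&=-\int\big[(z\cdot\nabla u)(z\cdot\nabla\eta)+uD^2\eta(z,z)+uHz\cdot\nabla\eta\big]\\&=\int u\,(I-z\otimes z):D^2\eta-T+O(\delta+\varepsilon).\end{aligned}$$

For the fourth term, $|z|^2=1-\varepsilon^2/W^2$ gives
$$Y\cdot\nabla u=-\tfrac W2\,z\cdot\nabla|z|^2=z\cdot\nabla(\varepsilon^2/W).$$
So this term equals $-\int(\varepsilon^2/W)\operatorname{div}(\eta z)=O(\varepsilon)$.

Thus (3.2) becomes
$$\frac{h^2}d\int u\eta\le-\int u\,(I-z\otimes z):D^2\eta+T+O(\delta+\varepsilon).$$
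Use $0\le I-z\otimes z\le I$ and $|z|\le1$. Then let $k\to\infty$, and finally $\delta\to0$. ∎

### The measure bounds

By scaling, assume $h=1$. Let $\zeta\in C_c^\infty(\mathbb R^d;[0,1])$. Cover $\Gamma\cap\operatorname{spt}\zeta$ by finitely many open balls of radii $r_i\le1$. Let $\psi_i\ge0$ be a standard cutoff equal to $1$ on the $i$-th ball and supported in its double. Then $\psi=\sum\psi_i$ satisfies $\|\psi\|_{W^{2,1}}\le C\sum r_i^{d-2}$.

Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $0\le\Theta'\le1$. The function $\eta=\Theta(\zeta-\psi)$ vanishes near $\Gamma$. By convexity, $\lambda^-(D^2\eta)\le|D^2\zeta|+|D^2\psi|$. Apply (3.1), let $\Theta(s)\to s^+$, and take the infimum over covers. We obtain
$$\int_E\zeta\le C\int_E(|D^2\zeta|+|\nabla\zeta|)+C\,\mathcal H^{d-2}(\Gamma\cap\operatorname{spt}\zeta).\tag{3.3}$$
Taking $\zeta=1$ near $\overline\Omega$ proves the global bound.

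For $x\in\overline E$ let $m(R)=|E\cap B_R(x)|$. By (3.3), there is $C_1=C_1(d)\ge1$ such that
$$m(R)\le\frac{C_1}Rm(2R)+C_1\mathcal H^{d-2}(\Gamma\cap B_{2R}(x))\qquad\text{for }R\ge1.$$
Take $R\ge2C_1$, iterate $d+1$ times, and use Lemma 1:
$$c\le m(R)\le(C_1/R)^{d+1}|B_{2^{d+1}R}|+2C_1\mathcal H^{d-2}(\Gamma\cap B_{2^{d+1}R}(x)).$$
The first term on the right is $C/R$. Choosing $R=R(d)$ large proves the local bound.

### Six points in the plane

Let $d=2$ and $h=1$, and suppose $\#\Gamma\le5$. Inside $\Omega$, the set $E$ minimizes $J$. By interior regularity, $\partial E\setminus\Gamma$ is an embedded curve whose components are arcs of unit circles, with $E$ locally on the side of the centre.

The second variation $\int(\varphi'^2-\varphi^2)$ is nonnegative for $\varphi$ compactly supported in an arc. So each arc has length at most $\pi$, and it joins two distinct points of $\Gamma$. At most two such arcs join a given pair of points, so there are finitely many arcs.

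Orient the arcs with $E$ on the left. They form a boundary, so at each point of $\Gamma$ as many arcs arrive as leave. Hence they split into cycles, each with distinct vertices. By Green's formula, $J(E)$ is the sum over these cycles of the length minus the signed area.

Consider a cycle of $m$ arcs, where $2\le m\le5$, with lengths $2\theta_j\in(0,\pi]$. Let $A$ be the signed area of the polygon formed by the chords. The $j$-th circular segment has area $\theta_j-\sin\theta_j\cos\theta_j$. So the cycle contributes
$$\sum_j(\theta_j+\sin\theta_j\cos\theta_j)-A$$
to $J(E)$.

We bound $A$ by the classical discrete Wirtinger argument. Write the vertices as $p_j=\sum_{k=0}^{m-1}c_ke^{2\pi ijk/m}\in\mathbb C$. Then
$$A=m\sum_k|c_k|^2\sin\tfrac{\pi k}m\cos\tfrac{\pi k}m,\qquad\sum_j\sin^2\theta_j=\tfrac14\sum_j|p_{j+1}-p_j|^2=m\sum_k|c_k|^2\sin^2\tfrac{\pi k}m .$$
Hence $A\le\cot(\pi/m)\sum\sin^2\theta_j$.

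On the other hand, the function $s\mapsto2\int_0^s\sqrt{1-x^2}\,dx$ is concave on $[0,1]$. Therefore
$$\theta+\sin\theta\cos\theta=2\int_0^{\sin\theta}\sqrt{1-x^2}\,dx\ge\tfrac\pi2\sin\theta\ge\tfrac\pi2\sin^2\theta\qquad(0\le\theta\le\pi/2).$$
Since $\cot(\pi/m)\le\cot(\pi/5)<1.4<\pi/2$, every cycle contributes a positive amount. This contradicts $J(E)=0$ and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

**Lemma 4.** *If $G$ has finite perimeter and $\overline G+\overline B_t\subset\Omega$, then $J(G)\ge th^2|G|/d$.*

*Proof.* Let $A(p)$ be the derivative of the map $p\mapsto p/\sqrt{1+|p|^2}$, and put $\mathcal MU=-\operatorname{tr}(A(\nabla U)D^2U)$. Fix $\lambda\in(0,h)$ and an open set $D\supset\overline G$ with $\overline D+\overline B_t\subset\Omega$. Lemma 2 provides a smooth periodic function $U=u_k/\varepsilon_k$ with $\mathcal MU\ge\lambda$ on $\overline D+\overline B_t$. Define
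$$U_t(x)=\min_{|\xi|\le t}\big(U(x+\xi)+\kappa(\xi)\big),\qquad\kappa(\xi)=-\sqrt{t^2-|\xi|^2}.$$
This function is semiconcave, hence twice differentiable almost everywhere.

Let $x\in D$ be a point of twice differentiability, let $\xi$ be a minimizer, and put $p=\nabla U(x+\xi)$. Since $\kappa$ has infinite slope at $|\xi|=t$, we have $|\xi|<t$. Hence $\nabla\kappa(\xi)=-p$ and $D^2\kappa(\xi)=(tA(p))^{-1}$. For $s\in\mathbb R$ and small $a\in\mathbb R^d$,
$$U_t(x+a)\le U(x+\xi+sa)+\kappa(\xi+(s-1)a),$$
with equality at $a=0$. Therefore $\nabla U_t(x)=p$ and
$$D^2U_t(x)\le s^2D^2U(x+\xi)+(s-1)^2(tA(p))^{-1}.$$
Taking $s=1+t\lambda/d$ gives
$$\mathcal MU_t(x)\ge s^2\lambda-(s-1)^2d/t\ge\lambda+t\lambda^2/d .$$

Let $U_{t,j}$ be mollifications of $U_t$. By semiconcavity, the functions $\mathcal MU_{t,j}$ are uniformly bounded below and converge a.e. to $\mathcal MU_t$. Each is the divergence of a field of norm at most $1$. By Fatou's lemma,
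$$P(G)\ge\liminf_j\int_G\mathcal MU_{t,j}\ge(\lambda+t\lambda^2/d)|G| .$$
Let $\lambda\uparrow h$. ∎

Now assume the exterior $\omega$-condition. Let $N(x)$ be the set of unit vectors satisfying (1.1). The set $\{(x,\nu):x\in\partial\Omega,\ \nu\in N(x)\}$ is compact. Every ball centred on $\partial\Omega$ meets $\mathbb R^d\setminus\Omega$ in positive measure, so $\overline E\cap\partial\Omega=\Gamma$.

**Step 1: for $x\in\Gamma$, the set $N(x)$ consists of a single vector $\nu(x)$.**

Suppose that $x=0$ has two normals. In suitable coordinates they are $\cos\beta\,e_d\pm\sin\beta\,e_1$ with $0<\beta\le\pi/2$. Then
$$\cos\beta\,y_d+\sin\beta\,|y_1|\le o(|y|)\qquad\text{for }y\in\overline\Omega,\ y\to0 .$$
If $\beta=\pi/2$, this contradicts the lower density bound of Lemma 1. So assume $\beta<\pi/2$.

Let $p(y)=y_d+d\,y_1^2-|y|^2$ and $Z=\nabla p/|\nabla p|$. Then $\operatorname{div}Z(0)=2$. Fix $0<\rho\le(\tan\beta)/d$ such that $Z$ is smooth and $\operatorname{div}Z\ge1$ on $\overline B_\rho$.

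The set $E_r=E/r$ is a Cheeger set of $\Omega/r$, with constant $rh$. On $\overline{E_r}\cap\overline B_\rho$ we have $p\le-|y|^2+o(1)$ uniformly as $r\to0$. So for small $r$, the function $\varphi=(p+\rho^2/2)^+1_{B_\rho}$ is Lipschitz near $\overline{E_r}$. The divergence theorem and (2.2) give
$$\int_{E_r}(\varphi+|\nabla\varphi|)\le\int_{E_r}\operatorname{div}(\varphi Z)\le\int_{\partial^*E_r}\varphi\le\int_{E_r}(rh\varphi+|\nabla\varphi|).$$
This is impossible when $rh<1$, because $\varphi(0)>0$ and $0\in\overline{E_r}$.

By compactness of its graph, $\nu$ is continuous on $\Gamma$.

**Step 2: a lower bound for the first variation.**

For $X\in C^1_c(\mathbb R^d;\mathbb R^d)$, let $E^t=(\mathrm{id}+tX)(E)$ and
$$\delta J(X)=\frac d{dt}\Big|_{t=0}J(E^t)=\int_{\partial^*E}(\operatorname{div}_EX-hX\cdot\nu_E)\,d\mathcal H^{d-1}.$$
Here $\operatorname{div}_E$ is the tangential divergence. We claim that
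$$X\cdot\nu\le-1\text{ on }\Gamma\quad\Longrightarrow\quad\delta J(X)\ge\frac{h^2|E|}{3d}.\tag{4.1}$$

We first show that, for small $t>0$,
$$x+t(X(x)+b)\in\Omega\qquad\text{whenever }x\in\overline E\cap\Omega,\ |b|\le\tfrac12 .$$
If not, there are $x_k\in\overline E\cap\Omega$, vectors $v_k=X(x_k)+b_k$ with $|b_k|\le\frac12$, and $s_k\downarrow0$ such that $x_k+s_kv_k\in\partial\Omega$. For $\nu_k\in N(x_k+s_kv_k)$, condition (1.1) gives
$$-\nu_k\cdot v_k\le|v_k|\,\omega(s_k|v_k|)\to0.$$
Along a subsequence, $x_k\to x\in\Gamma$ and $\nu_k\to\nu(x)$. Hence $X(x)\cdot\nu(x)\ge-\frac12$, a contradiction.

Thus $\overline{E^t}+\overline B_{t/3}\subset\Omega$ for small $t>0$. Lemma 4 gives $J(E^t)\ge th^2|E^t|/(3d)$, which proves (4.1).

**Step 3: an inward field with small first variation.**

Fix $0<r_1<\min\{r_0/3,1/(2h)\}$ such that $\nu(x)\cdot\nu(y)\ge\frac12$ whenever $x,y\in\Gamma$ and $|x-y|\le3r_1$. Let $x_0\in\Gamma$ and $r\le r_1$, and put $\beta=r(\omega(r)+hr)$. Consider the convex function
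$$g_0(y)=\max_{x\in\Gamma\cap\overline B_r(x_0)}\nu(x)\cdot(y-x).$$
It is nonnegative on $\Gamma\cap\overline B_r(x_0)$. By (1.1), it is at most $3r\omega(3r)\le9\beta$ on $\overline\Omega\cap B_{2r}(x_0)$.

Mollify $g_0$ to obtain a smooth convex $g$ with $g_0\le g\le g_0+\beta$. The gradient $\nabla g$ lies in the convex hull of the normals used in $g_0$. Hence $|\nabla g|\le1$, and $\nabla g\cdot\nu\ge\frac12$ on $\Gamma\cap B_{2r}(x_0)$.

Take $\varphi\in C_c^\infty(B_{2r}(x_0);[0,1])$ with $\varphi=1$ on $B_r(x_0)$ and $|\nabla\varphi|\le2/r$. Set
$$f=(1+g/\beta)^+,\qquad X=-2\varphi^2f^2\nabla g\in C_c^1 .$$
Then $X\cdot\nu\le0$ on $\Gamma$, and $X\cdot\nu\le-1$ on $\Gamma\cap B_r(x_0)$. Convexity gives $\operatorname{div}_E\nabla g\ge0$. Writing $\nabla^E$ for the tangential gradient, we get
$$\operatorname{div}_EX\le-\frac4\beta\varphi^2f|\nabla^Eg|^2+4\varphi f^2|\nabla\varphi||\nabla^Eg|\le\beta f^3|\nabla\varphi|^2 .$$
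Since $f\le11$ on $\overline E\cap B_{2r}(x_0)$, Lemma 1 yields
$$\delta J(X)\le C(\beta r^{-2}+h)r^{d-1}\le C\phi(r).$$

**Step 4: conclusion.**

Cover $\Gamma$ by finitely many balls centred on $\Gamma$, with radii $\rho_i\le r_1$. The sum of the corresponding fields from Step 3 satisfies the hypothesis of (4.1). Hence
$$h^2|E|\le C\sum_i\phi(\rho_i).$$
Since $\Gamma$ is compact and $\phi$ is continuous, this proves Theorem B. ∎

## 5. Domains with a prescribed contact set

Let $n=d-1$ and $\mathbb S=\mathbb S^n$, with surface measure $\sigma$. From now on $\nabla$, $\operatorname{div}$ and $\Delta$ act on $\mathbb S$, and unmarked integrals are taken with respect to $\sigma$. For a positive Lipschitz function $w$ on $\mathbb S$, set
$$E_w=\{r\theta:\theta\in\mathbb S,\ 0\le r<w(\theta)^{1/n}\},\qquad W=\sqrt{w^2+|\nabla w|^2/n^2}.$$
Then $P(E_w)=\int W$ and $d\,|E_w|=\int w^{d/n}$.

Let $\vartheta\in[0,\pi]$ be the distance from the north pole. Call an object *zonal* if it is invariant under all orthogonal maps fixing the pole. Zonal tangent fields have the form $a(\vartheta)\partial_\vartheta$. If such a field is integrable and has bounded distributional divergence $q$, then $\int q=0$ and
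$$a(\vartheta)=(\sin\vartheta)^{1-n}\int_0^\vartheta q(\tau)\sin^{n-1}\tau\,d\tau .$$
So $|a|\le C\|q\|_\infty\sin\vartheta$ and $|a'|\le C\|q\|_\infty$. In other words,
$$\|G\|_{W^{1,\infty}}\le C\|\operatorname{div}G\|_\infty\qquad\text{for zonal fields }G.\tag{5.1}$$

We work with either of two pairs of Banach spaces.

* **Hölder case:** $\mathcal X$ consists of the $C^{0,\alpha}$ tangent fields, and $\mathcal Y=C^{1,\alpha}(\mathbb S)$.
* **Zonal case:** $\mathcal X$ consists of the bounded zonal tangent fields, and $\mathcal Y$ of the zonal Lipschitz functions.

**Proposition 5.** *In either case, for each sufficiently small $\varepsilon>0$ there is $\varepsilon'\in(0,\varepsilon]$ with the following property. Let $\mu=\sigma+\operatorname{div}F$ be a nonnegative measure, where $\|F\|_{\mathcal X}\le\varepsilon'$. Then there are $w\in\mathcal Y$ and $t\in\mathbb R$ with $\|w-1\|_{\mathcal Y}+|t-1|\le\varepsilon$ and*
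$$\frac wW-\operatorname{div}\frac{\nabla w}{n^2W}-\frac dnw^{1/n}=-\frac tn\mu,\qquad\int W=\int w^{d/n}.\tag{5.2}$$
*Moreover, if $\psi\in C^\infty(\mathbb S;[0,\varepsilon])$ vanishes on $\operatorname{spt}\mu$, then $E_w$ is the unique Cheeger set of $\Omega=E_{w+\psi}$. Its contact set is $\{w(\theta)^{1/n}\theta:\psi(\theta)=0\}$.*

*Proof.* **Step 1: solving (5.2).**

The eigenvalues of $-\Delta$ are $0,n,2d,\dots$, so $R=(\Delta+d)^{-1}$ exists. The map $(f,G)\mapsto v=R(f+\operatorname{div}G)$ is bounded from $\mathcal Z\times\mathcal X$ to $\mathcal Y$. Here $\mathcal Z=C^{0,\alpha}$ in the Hölder case, and $\mathcal Z$ is the space of bounded zonal functions in the zonal case.

In the Hölder case this is Schauder's estimate. In the zonal case, the $W^{1,p}$ estimate with $p>n$ bounds $\|v\|_\infty$, and then (5.1) applies to $\nabla v-G$.

It follows that
$$\mathcal N(w,t,F)=\left(R\Big[\frac wW-\frac dnw^{1/n}+\frac tn+\operatorname{div}\Big(\frac tnF-\frac{\nabla w}{n^2W}\Big)\Big],\ \int(W-w^{d/n})\right)$$
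is a smooth map from a neighbourhood of $(1,1,0)$ in $\mathcal Y\times\mathbb R\times\mathcal X$ into $\mathcal Y\times\mathbb R$. It vanishes at $(1,1,0)$. Its derivative in $(w,t)$ at that point is
$$(v,\tau)\mapsto\Big(-\frac v{n^2}+\frac\tau{nd},\ -\frac1n\int v\Big),$$
which is invertible. The implicit function theorem gives $(w,t)$.

**Step 2: every Cheeger set is close to the ball.**

By (5.2), $P(E_w)=d|E_w|$, so $h(\Omega)\le d$. Let $G$ be any Cheeger set of $\Omega$. Then $P(G)\le d|G|$, and the isoperimetric inequality gives $|G|\ge|B_1|$. Thus $|\Omega\setminus G|\le C\varepsilon$.

We also have $P(G)\le P(G')+d\,|G\triangle G'|$ for all $G'\subset\Omega$. The density estimate [Mag, Theorem 21.11] therefore gives $|B_r(x)\setminus G|\ge cr^d$ whenever $x\in\partial G$, $B_r(x)\Subset\Omega$ and $r<1/d$. Consequently, up to null sets,
$$B_{1-\gamma}\subset G\subset B_{1+\gamma},\qquad\gamma=C\varepsilon^{1/d}.$$

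**Step 3: reduction to functions on the sphere.**

Let $G_\theta=\{r>0:r\theta\in G\}$ and
$$g(\theta)=n\int_{G_\theta}r^{n-1}dr .$$
Then $g\le w+\psi$ and $|g-1|\le C\gamma$. Let $Z$ be the set of $\theta$ for which $G_\theta$ is not equivalent to a single interval.

Call a pair $(a,b)$ *admissible* if $a$ is a function, $b$ is a tangent field, $a\ge\frac13$ and $a^2+|b|^2\le1$. We claim that every smooth admissible pair satisfies
$$\int\Big(ag-\frac1ng\operatorname{div}b\Big)+\frac12\sigma(Z)\le\int g^{d/n}.\tag{5.3}$$

At $r\theta\in\partial^*G$ we have $1\ge a(\theta)|\nu_G\cdot\theta|-b(\theta)\cdot\nu_G$. Integrate over $\partial^*G$. Apply the area formula to the first term and the divergence theorem to the second. This gives
$$d|G|\ge P(G)\ge\int\Big(aA-\frac1ng\operatorname{div}b\Big),\qquad A(\theta)=\sum_{r:\ r\theta\in\partial^*G}r^n .$$
Also $d|G|=\int V$, where $V(\theta)=d\int_{G_\theta}r^ndr$.

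By one-dimensional slicing [AFP, §3.11], for a.e. $\theta$ the set $G_\theta$ is a finite union of intervals whose positive endpoints $r$ satisfy $r\theta\in\partial^*G$.

* If $\theta\notin Z$, then $A\ge g$ and $V=g^{d/n}$.
* If $\theta\in Z$, there are at least three endpoints in $[1-\gamma,1+\gamma]$. Hence $a(A-g)-(V-g^{d/n})\ge\frac23-C\gamma\ge\frac12$.

This proves (5.3).

Mollify $g$ by averaging over rotations close to the identity. We obtain smooth functions $g_k\to g$ in $L^1$ with $|g_k-1|\le C\gamma$ and, uniformly, $g_k\le w+\psi+o(1)$. The admissible class is rotation invariant, so (5.3) gives
$$\int\Big(ag_k+\frac1nb\cdot\nabla g_k\Big)+\frac12\sigma(Z)\le\int g^{d/n}.\tag{5.4}$$
The admissible class is also convex. By the same mollification, (5.4) extends to measurable admissible pairs.

**Step 4: coercivity.**

Write $g_k=w(1+q_k)$, so that $|q_k|\le C\gamma\le1$. Put
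$$e=\frac{(w,\nabla w/n)}W,\qquad\xi=(g_k,\nabla g_k/n).$$
The pair $(a,b)=\frac12(e+\xi/|\xi|)$ is admissible. For this pair, the integrand on the left of (5.4) is $e\cdot\xi+\frac12(|\xi|-e\cdot\xi)$.

Since $|e|=1$, Lagrange's identity gives
$$|\xi|-e\cdot\xi\ge\frac{|\xi|^2-(e\cdot\xi)^2}{2|\xi|}\ge\frac{|w\nabla g_k-g_k\nabla w|^2}{2n^2W^2|\xi|}\ge c\,\frac{|\nabla q_k|^2}{1+|\nabla q_k|}.$$
Next, test (5.2) with the Lipschitz function $wq_k$ and use Taylor's formula:
$$\int e\cdot\xi=\int w^{d/n}\Big(1+\frac dnq_k\Big)-\frac tn\int wq_k\,d\mu\ \ge\ \int g_k^{d/n}-C\int q_k^2-\frac tn\int wq_k\,d\mu .$$
On $\operatorname{spt}\mu$ we have $\psi=0$, hence $q_k\le o(1)$ uniformly. Therefore
$$-\frac tn\int wq_k\,d\mu\ge c\int|q_k|\,d\mu-o(1).$$
Substituting these estimates in (5.4) gives
$$\frac12\sigma(Z)+cD_k\le C\int q_k^2+o(1),\qquad D_k:=\int\frac{|\nabla q_k|^2}{1+|\nabla q_k|}+\int|q_k|\,d\mu.\tag{5.5}$$

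It remains to absorb the right side. For $|q|\le1$ and $p\ge0$ we have $|q|p\le q^2+2p^2/(1+p)$, as one checks separately for $p\le1$ and $p\ge1$. Since $\sigma=\mu-\operatorname{div}F$ and $|F|\le\varepsilon$,
$$\int q_k^2=\int q_k^2\,d\mu+2\int q_kF\cdot\nabla q_k\le C\gamma D_k+2\varepsilon\int q_k^2+4\varepsilon D_k .$$
Thus $\int q_k^2\le C\gamma D_k$.

For small $\varepsilon$, (5.5) now forces $\sigma(Z)=0$ and $D_k\to0$. Hence $q_k\to0$ in $L^2$, so $g=w$. Almost every slice $G_\theta$ is a single interval starting at $0$, and therefore $G=E_w$. The description of the contact set is immediate. ∎

Every compact subset of $\mathbb S$ is the zero set of a smooth $\psi\ge0$ with arbitrarily small $C^2$ norm. So it remains only to construct suitable measures $\mu$.

## 6. Proofs of Theorems C and D

### Proof of Theorem C

The implication (2)⇒(1) follows from Theorem B, because the diffeomorphism is bi-Lipschitz.

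Assume (1), and put $s=n-1+\alpha$. Write $D_r(x)$ for closed geodesic discs in $\mathbb S$. Fix a small $\ell>0$ and a maximal $4\ell$-separated set $y_1,\dots,y_N\in\mathbb S$. Choose a Borel partition $\{V_i\}$ of $\mathbb S$ with $D_\ell(y_i)\subset V_i\subset D_{4\ell}(y_i)$.

*Spreading $K$ over the sphere.* By Frostman's lemma [Mat, Theorem 8.8], $K$ carries a nonzero measure $\lambda$ with $\lambda(D_r(x))\le r^s$ for all $x,r$. This measure has no atoms. So we can choose $p_1,\dots,p_N\in\operatorname{spt}\lambda$ and $0<a<1/10$ such that the discs $D_{3a}(p_i)$ are disjoint. Let
$$M_i=\sup_{x,r}\ r^{-s}\lambda\big(D_a(p_i)\cap D_r(x)\big)\in(0,1].$$
The supremum is unchanged if we require $r\le a$. Choose $x_i$ and $r_i\le a$ for which the quotient is at least $M_i/2$. The discs $D_{r_i}(x_i)\subset D_{3a}(p_i)$ are disjoint.

Let $\lambda_i$ be the restriction of $\lambda$ to $D_a(p_i)\cap D_{r_i}(x_i)$, normalized to have mass one. Then
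$$\lambda_i(D_r(x))\le2(r/r_i)^s\qquad\text{for all }x,r.$$

Map $D_{r_i}(x_i)$ onto $D_\ell(y_i)$ by an orientation-preserving similarity in normal coordinates. These maps of disjoint discs onto disjoint discs extend to a smooth diffeomorphism $\Phi$ of $\mathbb S$. For $n\ge2$ this is the disc theorem [H, Chapter 8, §3]. For $n=1$ it suffices to label both families in cyclic order.

Define $\mu=\sum_i\sigma(V_i)\,\Phi_\#\lambda_i$. This measure is supported in $\Phi(K)$ and satisfies
$$\mu(V_i)=\sigma(V_i),\qquad(\mu+\sigma)(D_r(x))\le C\ell^{1-\alpha}r^s\quad\text{for }r\le\ell.\tag{6.1}$$

*Estimating the field.* Let $k(x,y)$ be the $x$-gradient of the Green function of $\mathbb S$, so that $\operatorname{div}_xk=\delta_y-1/\sigma(\mathbb S)$. Its derivatives of order $m\le2$ are bounded by $C|x-y|^{1-n-m}$.

With a dyadic partition of unity, write $k=\sum_{j\ge0}k_j$. Here $k_j$ is supported in $\{|x-y|\le2^{2-j}\}$, and its derivatives of order $m\le2$ are bounded by $C2^{j(n-1+m)}$. Put
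$$F_j(x)=\int k_j(x,y)\,d(\mu-\sigma)(y).$$
We claim that
$$\|\nabla^mF_j\|_\infty\le C\ell^{1-\alpha}2^{j(m-\alpha)}\qquad(m=0,1).$$
If $2^{-j}\le\ell$, this follows from the growth bound in (6.1). If $2^{-j}>\ell$, subtract $k_j(x,y_i)$ on each cell $V_i$, which is allowed because $\mu(V_i)=\sigma(V_i)$. The cells that contribute have total mass at most $C2^{-jn}$. Hence
$$\|\nabla^mF_j\|_\infty\le C\ell\,2^{j(n+m)}2^{-jn}=C\ell\,2^{jm}\le C\ell^{1-\alpha}2^{j(m-\alpha)} .$$

Now $F=\sum F_j$ satisfies $\operatorname{div}F=\mu-\sigma$. Since $\sum_j2^{-j\alpha}\min\{1,2^j\rho\}\le C_\alpha\rho^\alpha$ for $\rho>0$, the claim gives
$$\|F\|_{C^{0,\alpha}}\le C_{d,\alpha}\,\ell^{1-\alpha}.$$

For small $\ell$, apply Proposition 5 in the Hölder case, with $\{\psi=0\}=\Phi(K)$. The required diffeomorphism is $\Phi$ followed by $\theta\mapsto(w+\psi)(\theta)^{1/n}\theta$. The function $w+\psi$ can be made arbitrarily close to $1$ in $C^{1,\alpha}$. ∎

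### Proof of Theorem D

Divide $[0,\pi]$ into $N$ equal intervals $I_i$. Let $\lambda$ be a probability measure on a compact set $A\subset\mathbb R$ of diameter at most $\pi/(3N)$, to be chosen below. Place a translate $(A_i,\lambda_i)$ of $(A,\lambda)$ in the middle third of each $I_i$.

Let $\mu$ be the zonal measure whose image under $\vartheta$ is $\sum_i\sigma(\{\vartheta\in I_i\})\lambda_i$. It is supported in $K=\{\vartheta\in\bigcup A_i\}$. We have $\mu=\sigma+\operatorname{div}F$, where
$$F=f(\vartheta)\partial_\vartheta,\qquad f(\tau)=\frac{(\mu-\sigma)(\{\vartheta<\tau\})}{\mathcal H^{n-1}(\mathbb S^{n-1})\sin^{n-1}\tau}.$$

Within distance $\pi/(3N)$ of the poles, $F$ is smooth and $|F|\le C/N$. For any other $\tau\in I_i$, the numerator has absolute value at most $\sigma(\{\vartheta\in I_i\})\le CN^{-1}\sin^{n-1}\tau$. So $\|F\|_\infty\le C/N$, whatever the choice of $\lambda$.

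Fix $N$ large and apply Proposition 5 in the zonal case, with $\{\psi=0\}=K$.

*Part 1.* Let $A$ be a single point. The domain $E_{w+\psi}$ is Lipschitz. Since $w$ is zonal, $\Gamma$ consists of $N$ round $(d-2)$-spheres.

*Part 2.* Put $\ell_0=\pi/(3N)$. By concavity and continuity of $\omega$, we can choose $0<\ell_{j+1}\le\ell_j/2$ with $\omega(\ell_j)=2^{-j}\omega(\ell_0)$ for all $j$. Starting from $[0,\ell_0]$, replace each interval of length $\ell_j$ by its two end intervals of length $\ell_{j+1}$. Let $A$ be the limit set, and let $\lambda$ give mass $2^{-j}$ to each interval of generation $j$.

An interval of length $r\in[\ell_{j+1},\ell_j]$ meets at most three intervals of generation $j$. Its $\lambda$-measure is therefore at most $6\,\omega(r)/\omega(\ell_0)$. Also $r=O(\omega(r))$ as $r\to0$. Hence $F$ has modulus of continuity $O(\omega)$.

Put $b=\nabla w/(nW)$. By (5.2), the zonal field $b-tF$ has bounded divergence. By (5.1), it is Lipschitz. Hence $b$ has modulus $O(\omega)$, and so does
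$$\nabla w=\frac{nw\,b}{\sqrt{1-|b|^2}}.$$
Thus $\partial\Omega\in C^{1,\omega}$.

For each $j$, the set $\Gamma$ can be covered by $CN2^j\ell_j^{2-d}$ sets of diameter at most $\ell_j$. Therefore
$$\mathcal H^{r^{d-2}\omega(r)}(\Gamma)\le CN\omega(\ell_0)<\infty .$$
Positivity follows from Theorem B, since $\Omega$ satisfies the exterior condition with a multiple of $\omega$, and $r=O(\omega(r))$. ∎
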